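\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Resolvent Identity for Half-sided Modular Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K \subset H$ be a half-sided modular inclusion of standard subspaces, and let $Q$ be the spectral projection of its translation generator for the interval $[0,1)$. We show that $(1+\Delta_K)^{-1} = GQG^*$, where $G$ is an explicit injective function of $\Delta_H$ alone. The proof is a change of variables in a product of two Euler integrals. Koot's theorem, that two half-sided modular inclusions in $H$ are nested exactly when the corresponding spectral subspaces are, follows by comparing ranges. Both implications are obtained at once, without analytic continuation of operators or representation theory, and non-degeneracy is not needed.
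\end{abstract}

\section{Introduction}
Half-sided modular inclusions allow one to recover translations from modular theory. If $K \subset H$ are standard subspaces and half of the modular group of $H$ maps $K$ into itself, then $K = U(1)H$ for a unitary group $U(s) = e^{isP}$ with $P \geq 0$ \cite{Wie93,AZ05,Lon08}, and the modular group acts on $U$ by dilations \cite{Bor92}. This structure is used in the construction of chiral conformal field theories \cite{Wie93b} and in proofs of energy inequalities \cite{CF20}.

One subspace $H$ can contain many half-sided modular inclusions, and their generators need not commute. Borchers studied the order between them for von Neumann algebras, and expressed it through the semigroups $e^{-yP}$ \cite{Bor97}. Koot then proved a sharper criterion for standard subspaces \cite[Thm.~3.1]{Koo25}: two non-degenerate inclusions satisfy $K_1 \subset K_2$ if and only if the spectral subspace of $P_1$ for $(0,1)$ lies in that of $P_2$. His proof studies the analytic continuation of $s \mapsto U_2(-s)U_1(s)$ and needs a separate argument for each implication.

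In this article we give a short proof of Koot's theorem (Theorem \ref{thm:main}), in which the two groups are never multiplied with each other. We compute each $K$ separately, using the bounded injective operator
\[ G = g\Big(\frac{\ln \Delta_H}{2\pi}\Big), \qquad g(\lambda) = \frac{1}{\sqrt{2\pi}}\, e^{-\pi\lambda/2}\, \Gamma(\tfrac12 + i\lambda). \]
With $Q = \chi_{[0,1)}(P)$ we prove that
\[ (1+\Delta_K)^{-1} = GQG^*, \qquad \text{and hence} \qquad K + iK = GQ\Hil \]
(Proposition \ref{prop:identity}). As $G$ does not depend on $K$, the theorem can be read off from the second formula. The inputs are Borchers' commutation relation, the spectral theorem, the polar decomposition, and two classical formulas for the Gamma function. Remark \ref{rem:compare} compares this with the earlier arguments.

The function $g$ is classical. It is the Mellin multiplier of the Fourier transform on a half-line (see \cite{Tit48} and Example \ref{ex:model}), and the Gamma function also occurs in the model of \cite[Ex.~2.14]{Koo25}, as a convolution kernel for $U(s)$. The substitution in our main computation is the one from the textbook proof of $\Gamma(a)\Gamma(b) = \Gamma(a+b)B(a,b)$. Our contribution is the operator identity and its use for comparing inclusions; we are not aware of an earlier appearance of either.

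Section \ref{sec:prereq} collects the background and introduces $G$. Section \ref{sec:main} proves the identity and the theorem. In Section \ref{sec:position}, which the proof does not use, we show that $G$ describes the full relative position of the half-sided modular inclusions in $H$, and we work out an example.

\section{Standard subspaces, standard pairs and the Gamma function}
\label{sec:prereq}
Throughout, $\Hil$ is a complex Hilbert space and $\chi_I$ is the indicator function of $I$. Integrals of bounded operators are taken in the weak sense. For modular theory we refer to \cite{Lon08}.

\subsection{Standard subspaces}
\begin{definition}
A closed real subspace $H \subset \Hil$ is \textbf{standard} if $H \cap iH = \{0\}$ and $H + iH$ is dense. Its \textbf{Tomita operator} is the closed anti-linear map $S_H(h_1 + ih_2) = h_1 - ih_2$ on $H + iH$. The polar decomposition $S_H = J_H\Delta_H^{1/2}$ defines the \textbf{modular conjugation} $J_H$ and the \textbf{modular operator} $\Delta_H$.
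\end{definition}
The operator $\Delta_H$ is positive, self-adjoint and injective, and
\begin{equation}
\label{eq:dom}
H + iH = \dom \Delta_H^{1/2} = \ran\, (1+\Delta_H)^{-1/2}.
\end{equation}
If $V$ is unitary, then $S_{VH} = VS_HV^*$, so $\Delta_{VH} = V\Delta_HV^*$. We need two more familiar facts; the second is a special case of Douglas' lemma \cite{Dou66}.
\begin{lemma}
\label{lem:easy}
\begin{enumerate}[a)]
\item If $K$ is a real subspace of a standard subspace $H$, then $K = H \cap (K + iK)$.
\item If $A \in B(\Hil)$, then $\ran A = \ran\,(AA^*)^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) If $h = k_1 + ik_2$ with $h \in H$ and $k_1,k_2 \in K$, then $h - k_1 \in H \cap iH = \{0\}$. The other inclusion is clear.

b) The polar decomposition gives a partial isometry $V$ with $A = (AA^*)^{1/2}V$ and $(AA^*)^{1/2} = AV^*$.
\end{proof}

\subsection{Standard pairs}
\begin{definition}
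A \textbf{standard pair} $(H,U)$ consists of a standard subspace $H$ and a unitary group $U(s) = e^{isP}$, with $P \geq 0$ self-adjoint, such that $U(s)H \subset H$ for all $s \geq 0$. It is \textbf{non-degenerate} if $\ker P = \{0\}$.
\end{definition}
The subspaces $K = U(1)H$ obtained from standard pairs are exactly the \textbf{half-sided modular inclusions} in $H$, that is, the standard subspaces $K \subset H$ with $\Delta_H^{-it}K \subset K$ for $t \geq 0$ \cite{Wie93,AZ05,Lon08}. We use this only as terminology. The one result on standard pairs that we need is the following, which is also the starting point of \cite{Koo25}.
\begin{theorem}[Borchers \cite{Bor92}; see \cite{Flo98}, and \cite{Lon08} for standard subspaces]
\label{thm:Borchers}
Every standard pair $(H,U)$ satisfies, for all $s,t \in \R$,
\[ \Delta_H^{it}U(s)\Delta_H^{-it} = U(e^{-2\pi t}s), \qquad J_HU(s)J_H = U(-s). \]
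\end{theorem}
The relation for $J_H$ is not used before Section \ref{sec:position}. We write the modular group multiplicatively, setting
\[ L := \frac{1}{2\pi}\ln\Delta_H, \qquad D_x := x^{iL} \quad (x > 0), \]
so that $D_{xy} = D_xD_y$. The first relation in Theorem \ref{thm:Borchers} then says $D_xPD_x^* = P/x$. Hence, for every bounded Borel function $f$ on $[0,\infty)$,
\begin{equation}
\label{eq:scale}
D_xf(P)D_x^* = f(P/x).
\end{equation}

\subsection{The Gamma function of the modular operator}
For $\lambda \in \R$ and $\re w > 0$, Euler's integral and the reflection formula give \cite[(5.9.1), (5.4.4)]{DLMF}
\begin{equation}
\label{eq:Euler}
\int_0^\infty x^{-\frac12 + i\lambda}e^{-wx}\,dx = w^{-\frac12 - i\lambda}\,\Gamma(\tfrac12 + i\lambda), \qquad |\Gamma(\tfrac12 + i\lambda)|^2 = \frac{\pi}{\cosh\pi\lambda},
\end{equation}
with the principal branch of the power.
\begin{definition}
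For $0 \leq \alpha \leq \frac{\pi}{2}$ let
\[ g_\alpha(\lambda) := \frac{1}{\sqrt{2\pi}}\,e^{-\alpha\lambda}\,\Gamma(\tfrac12 + i\lambda), \qquad G_\alpha := g_\alpha(L). \]
We write $g := g_{\pi/2}$ and $G := G_{\pi/2}$.
\end{definition}
These operators depend only on $H$. By \eqref{eq:Euler},
\[ 0 < |g_\alpha(\lambda)|^2 = \frac{e^{-2\alpha\lambda}}{e^{\pi\lambda} + e^{-\pi\lambda}} \leq 1, \]
so each $G_\alpha$ is an injective contraction, and for $\alpha = \frac{\pi}{2}$ we get
\begin{equation}
\label{eq:GG}
GG^* = G^*G = (1+\Delta_H)^{-1}.
\end{equation}
For $\alpha < \frac{\pi}{2}$, the number $w := e^{-i\alpha}$ has positive real part and $w^{-i\lambda} = e^{-\alpha\lambda}$. Integrating the first formula in \eqref{eq:Euler} against the spectral measure of $L$ gives
\begin{equation}
\label{eq:Gint}
G_\alpha = \frac{e^{-i\alpha/2}}{\sqrt{2\pi}}\int_0^\infty x^{-1/2}e^{-wx}D_x\,dx.
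\end{equation}

\section{The resolvent identity and the spectral criterion}
\label{sec:main}
We prove Koot's theorem in a form that also covers degenerate pairs.
\begin{theorem}
\label{thm:main}
Let $(H,U_1)$ and $(H,U_2)$ be standard pairs with generators $P_1$ and $P_2$, and let $Q_j := \chi_{[0,1)}(P_j)$. Then
\[ U_1(1)H \subset U_2(1)H \quad \Leftrightarrow \quad Q_1 \leq Q_2. \]
In particular, if both pairs are non-degenerate and $E_j$ is the spectral measure of $P_j$, then $U_1(1)H \subset U_2(1)H$ if and only if $E_1[(0,1)] \leq E_2[(0,1)]$.
\end{theorem}

\begin{remark}
\label{rem:compare}
The last statement is \cite[Thm.~3.1]{Koo25}. The proof there first converts the inclusion into the existence of a bounded analytic extension of $U_2(-s)U_1(s)$ to the upper half plane. This step uses an analytic criterion for inclusions of standard subspaces (see \cite[Thm.~2.12]{AZ05}), a conformal map, and a vector-valued Phragm\'en--Lindel\"of lemma. One implication then follows from Liouville's theorem, with the Stone--von Neumann theorem ruling out eigenvalues. The other follows from an estimate over a partition of the spectrum, the three lines theorem, and an approximation argument.

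Earlier work suggests two other routes. First, one can combine Borchers' semigroup criterion \cite[Thm.~3.5]{Bor97} with the spectral order of Olson \cite{Ols71}. This shortens the spectral estimates, but the criterion itself, whose proofs in \cite{Bor97} and \cite{Koo25} go through analytic continuation, is still needed for standard subspaces. Second, for an irreducible pair, Longo and Rehren identify the unitaries $R$ with $RH = H$ and $RU(1)H \subset U(1)H$ as symmetric inner functions of the modular generator \cite[Thm.~4.5]{LR12}; see also \cite[Sec.~8]{Lon26}. Together with the Stone--von Neumann theorem and Hardy space theory, this gives the irreducible case.

None of these results is used below. They are replaced by the following computation, which concerns a single standard pair.
\end{remark}

\begin{proposition}
\label{prop:identity}
Let $(H,U)$ be a standard pair with generator $P$, and put $K := U(1)H$ and $Q := \chi_{[0,1)}(P)$. Then
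\[ (1+\Delta_K)^{-1} = GQG^* \qquad \text{and} \qquad K + iK = GQ\Hil. \]
\end{proposition}
\begin{proof}
Let $0 \leq \alpha < \frac{\pi}{2}$ and $w = e^{-i\alpha}$. For $A \in B(\Hil)$, we insert \eqref{eq:Gint} twice and substitute $x = ry$:
\begin{align*}
2\pi\,G_\alpha AG_\alpha^* &= \int_0^\infty\!\!\int_0^\infty (xy)^{-1/2}e^{-wx - \bar wy}\,D_xAD_y^*\,dx\,dy \\
&= \int_0^\infty r^{-1/2}D_r\left(\int_0^\infty e^{-(rw + \bar w)y}\,D_yAD_y^*\,dy\right)dr.
\end{align*}
Fubini's theorem applies because $\re w > 0$. Write $c = rw + \bar w$, so that $\re c > 0$. For $A = 1$ the inner integral is $c^{-1}$. For $A = Q$ it is, by \eqref{eq:scale} and the spectral theorem,
\begin{equation}
\label{eq:Laplace}
\int_0^\infty e^{-cy}\chi_{[0,y)}(P)\,dy = c^{-1}e^{-cP}.
\end{equation}
Again by \eqref{eq:scale}, we have $D_re^{-cP} = D_re^{-rwP}e^{-\bar wP} = e^{-wP}D_re^{-\bar wP}$. The two outer factors do not depend on $r$, so comparing the cases $A = Q$ and $A = 1$ gives
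\[ G_\alpha QG_\alpha^* = e^{-wP}\,G_\alpha G_\alpha^*\,e^{-\bar wP}. \]
Now let $\alpha \to \frac{\pi}{2}$, so that $w \to -i$. The contractions $G_\alpha$, $G_\alpha^*$, $e^{-wP}$ and $e^{-\bar wP}$ converge strongly to $G$, $G^*$, $U(1)$ and $U(-1)$, by dominated convergence in the spectral theorem. With \eqref{eq:GG} we obtain
\[ GQG^* = U(1)(1+\Delta_H)^{-1}U(-1) = (1+\Delta_K)^{-1}. \]
Finally, Lemma \ref{lem:easy} b) for $A = GQ$ and \eqref{eq:dom} for $K$ give
\[ GQ\Hil = \ran\,(1+\Delta_K)^{-1/2} = K + iK. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K_j := U_j(1)H \subset H$. Using in turn Lemma \ref{lem:easy} a), Proposition \ref{prop:identity} and the injectivity of $G$, we have
\begin{align*}
K_1 \subset K_2 \quad &\Leftrightarrow \quad K_1 + iK_1 \subset K_2 + iK_2 \\
&\Leftrightarrow \quad GQ_1\Hil \subset GQ_2\Hil \quad \Leftrightarrow \quad Q_1 \leq Q_2.
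\end{align*}
If $\ker P_j = \{0\}$, then $Q_j = E_j[(0,1)]$, which gives the last statement.
\end{proof}

The identity also gives a criterion in terms of modular operators, and we recover the standard subspace version of Borchers' semigroup criterion. The passage between semigroups and spectral projections is the usual one from the theory of the spectral order \cite{Ols71}.
\begin{corollary}
In the setting of Theorem \ref{thm:main}, with $K_j = U_j(1)H$, the following are equivalent:
\begin{enumerate}[a)]
\item $K_1 \subset K_2$;
\item $(1+\Delta_{K_1})^{-1} \leq (1+\Delta_{K_2})^{-1}$;
\item $e^{-cP_1} \leq e^{-cP_2}$ for all $c > 0$.
\end{enumerate}
\end{corollary}
\begin{proof}
We show that b) and c) are each equivalent to $Q_1 \leq Q_2$. Condition b) says that $G(Q_2 - Q_1)G^* \geq 0$, and $G^*$ has dense range because $G$ is injective. This settles b).

If $Q_1 \leq Q_2$, then $\chi_{[0,y)}(P_1) \leq \chi_{[0,y)}(P_2)$ for all $y > 0$ by \eqref{eq:scale}, and \eqref{eq:Laplace} gives c). Conversely, assume c), and let $Q_2\eta = 0$ and $0 < a < 1$. Then
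\[ e^{-ca}\|\chi_{[0,a)}(P_1)\eta\|^2 \leq \langle \eta, e^{-cP_1}\eta\rangle \leq \langle \eta, e^{-cP_2}\eta\rangle \leq e^{-c}\|\eta\|^2. \]
Letting $c \to \infty$ and then $a \to 1$ shows that $Q_1\eta = 0$. Hence $Q_1 \leq Q_2$.
\end{proof}

\section{Relative positions and an example}
\label{sec:position}
The operator $G$ is also compatible with the real structure. Write $J = J_H$, which is an anti-unitary involution with $J\Delta_HJ = \Delta_H^{-1}$, and let $\Hil^J := \{\xi \in \Hil \mid J\xi = \xi\}$.
\begin{proposition}
\label{prop:real}
The operator $\sqrt{2}\,G$ restricts to a real-linear isometry from $\Hil^J$ onto $H$. For every standard pair $(H,U)$ with generator $P$, it maps $\chi_{[0,1)}(P)\Hil^J$ onto $U(1)H$.
\end{proposition}
\begin{proof}
By \eqref{eq:dom}, \eqref{eq:GG} and Lemma \ref{lem:easy} b), $G$ is a bijection from $\Hil$ onto $H + iH$. From $JLJ = -L$ and $\overline{g(-\lambda)} = e^{\pi\lambda}g(\lambda)$ we get $JGJ = \Delta_H^{1/2}G$, that is, $S_HG = GJ$. So $G\xi \in H$ if and only if $\xi \in \Hil^J$. For such $\xi$, \eqref{eq:GG} gives
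\[ \|\xi\|^2 = \|G\xi\|^2 + \|\Delta_H^{1/2}G\xi\|^2 = \|G\xi\|^2 + \|S_HG\xi\|^2 = 2\|G\xi\|^2. \]
Let $Q = \chi_{[0,1)}(P)$. Theorem \ref{thm:Borchers} gives $JPJ = P$, so $Q$ commutes with $J$. By Lemma \ref{lem:easy} a) and Proposition \ref{prop:identity},
\[ U(1)H = H \cap GQ\Hil = G(\Hil^J \cap Q\Hil) = GQ\Hil^J. \qedhere \]
\end{proof}
Thus a single isometry identifies all half-sided modular inclusions in $H$ with their spectral subspaces. For instance, $K_1 \cap K_2 = \{0\}$ if and only if $Q_1\Hil \cap Q_2\Hil = \{0\}$, and the real orthogonal projections of $H$ onto $K_1$ and $K_2$ commute if and only if $Q_1$ and $Q_2$ do.

\begin{remark}
Related models of a single inclusion have recently been obtained from the real Lax--Phillips theorem. Adamo, Neeb and Schober apply it to the group $U$ \cite{ANS26}, and Longo applies it to the modular group acting on $H$ \cite{Lon26}. There the identification with a model is constructed from the given inclusion, whereas the isometry in Proposition \ref{prop:real} is the same for all inclusions in $H$.
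\end{remark}

\begin{example}
\label{ex:model}
The irreducible non-degenerate standard pair explains the choice of $G$. It can be realised on $\Hil = L^2((0,\infty),dp)$, with $J$ the complex conjugation and
\[ (U(s)\psi)(p) = e^{isp}\psi(p), \qquad (D_x\psi)(p) = x^{-1/2}\psi(p/x); \]
this is \cite[Ex.~2.4 and 2.13]{Koo25} in the variable $p = e^\theta$. Let $\psi$ be continuous with compact support in $(0,\infty)$. Substituting $x = pu$ in \eqref{eq:Gint} and letting $\alpha \to \frac{\pi}{2}$ gives
\[ (G\psi)(p) = \frac{e^{-i\pi/4}}{\sqrt{2\pi}}\int_0^\infty e^{ipu}\,u^{-1}\psi(1/u)\,du. \]
Up to a phase, $G$ is therefore the unitary inversion $\psi(u) \mapsto u^{-1}\psi(1/u)$ followed by the Fourier transform on the half-line. Each of these two maps reverses dilations, so their product commutes with the modular group. The inversion sends $Q\Hil = L^2(0,1)$ onto $L^2(1,\infty)$. In this model, Proposition \ref{prop:identity} thus recovers the Paley--Wiener description of $K + iK$: it consists of the restrictions to $p > 0$ of the Fourier transforms of $L^2$-functions supported in $[1,\infty)$.
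\end{example}

\end{document}
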